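\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ka}{\mathcal K_\alpha}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Irrational circles of the piecewise linear standard map]{The irrational invariant circles of the\\ piecewise linear standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_k$ be the piecewise linear standard map and let $\alpha$ be irrational. We determine the set of parameters $k\ge0$ for which $F_k$ has an invariant circle with rotation number $\alpha$. It is a Cantor set, given by a variational formula, whose gaps are labelled by the multiples of $\alpha$ modulo $1$ that lie in $(0,\frac12)$. Its Hausdorff dimension is at most $\frac12$, and is zero if $\alpha$ is of bounded type. The circle contains a cancellation orbit if and only if $k$ is the right endpoint of a gap. For a residual subset of the Cantor set, the circle is minimal and has no cancellation orbit. So the cancellation mechanism of H\'enon and Wisdom accounts for only countably many of these parameters. For $k>0$, the invariant measure of every irrational invariant circle is singular.
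\end{abstract}
\maketitle

\section{\bf Introduction}

Write $S^1=\R/\Z$, and let $\varphi$ be the $1$-periodic function equal to $|x-\frac12|-\frac14$ on $[0,1]$. It has mean zero, slope $-1$ on $(0,\frac12)$ and slope $+1$ on $(\frac12,1)$. The \emph{piecewise linear standard map} is the area preserving twist map of $S^1\times\R$ given by
\[
F_k(x,y)=\big(x+y+k\varphi(x),\ y+k\varphi(x)\big),\qquad k\ge0 .
\]
Its derivative jumps across the \emph{break lines} $x=0$ and $x=\frac12$.

By an \emph{invariant circle} we mean an invariant graph of a continuous function on $S^1$. The dynamics on such a graph lifts to an increasing homeomorphism $g$ of $\R$ with $g(x+1)=g(x)+1$ and
\begin{equation}\label{e:g}
g+g^{-1}=2\,\Id+k\varphi .
\end{equation}
Conversely, if $g$ satisfies \eqref{e:g}, the graph of $\Id-g^{-1}$ is invariant \cite{H2}. We identify the circle with $g$. If its rotation number is irrational, $g$ is either \emph{minimal} on $S^1$, or has wandering intervals and is called a \emph{Denjoy circle}. In both cases it has a unique invariant probability measure $\mu_g$ on $S^1$. We put
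\[
\Ka=\{k\ge0:\ F_k\text{ has an invariant circle with rotation number }\alpha\}.
\]

\begin{defn}
An invariant circle has a \emph{cancellation orbit} if one of its orbits meets both break lines, that is, $g^m(0)\equiv\frac12 \pmod 1$ for some $m\in\Z$.
\end{defn}

KAM theory does not apply to $F_k$, however small $k>0$ is. The earlier work closest to ours is the following.

\begin{itemize}
\item H\'enon and Wisdom \cite{HW} studied a billiard with discontinuous curvature. They found that invariant curves crossing a discontinuity are generally destroyed, and can survive when two discontinuities cancel along an orbit.

\item Bullett \cite{B} developed this mechanism for $F_k$. He showed that circles of all types and rotation numbers occur, arranged them in families, and computed parameter ranges without circles. A fractal existence boundary for the golden circle in a smooth family was observed numerically in \cite{KM}.

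\item For a related piecewise affine family, Ostrovski \cite{O} proved that symmetric rational circles must have cancellation orbits. He asked whether there are circles without them.

\item Positive solutions of the linearized equation were used by Mather \cite{M} to rule out invariant circles. Their relation to the edge of the spectrum of a Schr\"odinger operator is studied in \cite{AKL}. Wang \cite{W} realizes continuous potentials with spectral bottom zero on Denjoy circles of $C^1$ twist maps, the map being constructed from the potential.
\end{itemize}

To our knowledge, $\Ka$ has not been determined for any irrational $\alpha$, and it was not known whether a minimal circle of $F_k$, $k>0$, must have a cancellation orbit. We settle both problems.

For $A\subset\Z$, let $\omega^A_n=-1$ if $n\in A$ and $\omega^A_n=+1$ otherwise. On $\ell^2(\Z)$ define
\[
Q_{k,A}(\psi)=\sum_n(\psi_{n+1}-\psi_n)^2+k\sum_n\omega_n^A\psi_n^2 .
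\]
For $A$ finite and nonempty, let $\kappa(A)$ be the largest $k$ with $Q_{k,A}\ge0$. Let $\ell(A)$ be the length of the shortest closed arc of $S^1$ containing $A\alpha$. The \emph{threshold function} is
\[
K(\gamma)=\inf\{\kappa(A):\ \ell(A)\le\gamma\},\qquad 0\le\gamma\le1 .
\]
Its left limit $K(\gamma-)$ is the same infimum taken over $\ell(A)<\gamma$. Put $\Gamma_\alpha=(\Z\alpha+\Z)\cap(0,\frac12)$.

\begin{main}
Let $\alpha$ be irrational.
\begin{itemize}
\item[(i)] $\Ka$ is a Cantor set, namely
\[
\Ka=\Big[0,\frac43\Big]\setminus\bigcup_{\gamma\in\Gamma_\alpha}\big(K(\gamma),K(\gamma-)\big).
\]
These gaps are pairwise disjoint and none is empty.
\item[(ii)] An invariant circle of $F_k$ with rotation number $\alpha$ has a cancellation orbit if and only if $k$ is the right endpoint of a gap. In that case it is minimal. If $k$ is the left endpoint of a gap, or $k=\frac43$, it is a Denjoy circle.
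\item[(iii)] If $k>0$, the measure $\mu_g$ of every such circle is singular with respect to Lebesgue measure.
\item[(iv)] $\dim_H\Ka\le\frac12$. If $\alpha$ is of bounded type, then $\dim_H\Ka=0$.
\end{itemize}
\end{main}

\begin{cor}\label{c:1}
For every irrational $\alpha$, there is a residual subset of $\Ka$ on which every invariant circle with rotation number $\alpha$ is minimal and has no cancellation orbit.
\end{cor}

\begin{cor}\label{c:2}
For every irrational $\alpha$ and every $\varepsilon>0$, a circle with rotation number $\alpha$ exists for uncountably many $k\in(0,\varepsilon)$, and fails to exist on an open subset of $(0,\varepsilon)$ of full measure.
\end{cor}

\noindent\textbf{Remark.} The value $\frac43$, the occurrence of cancellation circles and Denjoy circles, and the picture of a Cantor-like parameter set go back to \cite{B}. The proofs below do not rely on that paper. Our results concern $F_k$; we make no claim about the billiard of \cite{HW} or the family of \cite{O}.

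\section{\bf Notations and preliminary results}

Throughout, $\alpha$ is irrational and $q_n$ are the denominators of its convergents. For a real number, $\|\cdot\|$ is the distance to $\Z$; for a sequence, it is the $\ell^2$ norm. A set $A\subset\Z$, finite or not, is \emph{$\gamma$-admissible} if $A\alpha$ lies in a closed arc of length $\gamma$. Enlarging $A$ decreases $Q_{k,A}$. For $k\ge0$, we have $k\le K(\gamma)$ if and only if $Q_{k,A}\ge0$ for all $\gamma$-admissible $A$. We set $K(0-)=+\infty$.

\subsection{Positive solutions}
The equation associated with $Q=Q_{k,A}$ and $\omega=\omega^A$ is
\begin{equation}\label{e:J}
\xi_{n+1}+\xi_{n-1}=(2+k\omega_n)\xi_n .
\end{equation}
A positive solution satisfies $\xi_{n\pm1}\le(2+k)\xi_n$. If $\xi,\xi'$ are solutions for $\omega,\omega'$, their Wronskian $W_n=\xi_n\xi'_{n+1}-\xi_{n+1}\xi'_n$ satisfies
\begin{equation}\label{e:W}
W_n-W_{n-1}=k(\omega_n'-\omega_n)\xi_n\xi'_n .
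\end{equation}
In particular, the ratio of two positive solutions of the same equation is monotone. The next lemma is standard.

\begin{lem}\label{l:pos}
\begin{itemize}
\item[(1)] If $\xi$ is a positive solution, then for finitely supported $f$,
\begin{equation}\label{e:gs}
Q(\xi f)=\sum_n\xi_n\xi_{n+1}(f_{n+1}-f_n)^2 .
\end{equation}
Hence $Q\ge0$. If $\xi\in\ell^2$, then $Q(\xi)=0$.
\item[(2)] If there is a polynomially bounded positive solution, then $\inf_{\|\psi\|=1}Q(\psi)=0$.
\item[(3)] If $Q\ge0$, the solution with $\zeta_a=0$, $\zeta_{a+1}=1$ is positive for $n>a$. The same holds in the backward direction.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is summation by parts. For (2), put $S_N=\sum_{|n|\le N}\xi_n^2$. Then $Q(\xi1_{[-N,N]})\le(2+k)(S_N-S_{N-1})$, and polynomial growth gives $\liminf(S_N-S_{N-1})/S_N=0$.

For (3), let $p>a$ be the first index with $\zeta_p\le0$. Then $Q(\zeta1_{(a,p)})=\zeta_{p-1}\zeta_p\le0$. So $\zeta1_{(a,p)}$ minimizes $Q$ and is a nonzero finitely supported solution, which is impossible.
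\end{proof}

For $A=\{0\}$ and $k=\frac43$, the sequence $\xi_n=3^{-|n|}$ solves \eqref{e:J}, and $\sum\omega_n\xi_n^2<0$. Therefore $K(0)=\frac43$.

We also use the \emph{Denjoy--Koksma inequality} \cite{H1}: if $f$ has bounded variation on $S^1$, then $|\sum_{j=0}^{q_n-1}f(\theta+j\alpha)-q_n\int f|\le\operatorname{Var}f$ for all $\theta$ and $n$.

\subsection{The threshold function}
Consider the pairs $(A,\psi)$ where $A$ is $\gamma$-admissible and $\psi$ is a unit vector supported on $N$ consecutive integers. Let $K_N(\gamma)$ be the infimum of the $k\ge0$ such that $Q_{k,A}(\psi)<0$ for some such pair. Let $e_N(\gamma)$ be the infimum of $Q_{K(\gamma),A}(\psi)$ over these pairs.

If $A$ lies in $N$ consecutive integers, then $\ell(A)\equiv j\alpha \pmod 1$ for some $|j|<N$. So $K_N$ is a right continuous step function which can jump only at these points.

\begin{lem}\label{l:K}
We have $K(\gamma)\le5\max(1-2\gamma,0)$. Moreover, for each $\gamma_0<\frac12$ there are $k_0,C>0$ such that for all $\gamma\le\gamma_0$:
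\begin{itemize}
\item[(1)] $K(\gamma)\ge k_0$.
\item[(2)] If $A$ is $\gamma$-admissible, $0<k<k'$ and $Q_{k',A}\ge0$, then $\inf_{\|\psi\|=1}Q_{k,A}(\psi)>0$.
\item[(3)] $0\le K_N(\gamma)-K(\gamma)\le Ce_N(\gamma)\le C\pi^2N^{-2}$.
\end{itemize}
In particular, $K$ is right continuous on $[0,\frac12)$ and continuous there outside $\Gamma_\alpha$.
\end{lem}

\begin{proof}
Suppose $k=K(\gamma)>0$. Take $A=\{n:n\alpha\in[0,\gamma]\bmod 1\}$ and $\psi=(1-\frac k4\omega^A)1_{[1,N]}$. Dividing $Q_{k,A}(\psi)\ge0$ by $N$ and letting $N\to\infty$ gives
\[
0\le-\tfrac14k^2+k(1-2\gamma)(1+\tfrac1{16}k^2).
\]
Since $k\le\frac43$, the first assertion follows.

By uniform equidistribution, there are $L$ and $c>0$ such that $\omega^A$ has mean at least $2c$ on every block of $L$ consecutive integers, for every $\gamma_0$-admissible $A$. On such a block, the form $\sum(\omega_n^A-c)\psi_n^2$ is positive on nonzero constants. It therefore becomes nonnegative after adding a large multiple of $\sum(\psi_{n+1}-\psi_n)^2$, taken within the block. There are finitely many words of length $L$, so summing over blocks gives $k_0>0$ with
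\begin{equation}\label{e:small}
Q_{k,A}(\psi)\ge ck\|\psi\|^2\qquad(0\le k\le k_0).
\end{equation}
This proves (1). It also proves (2), because $Q_{k,A}$ is affine in $k$.

For (3), the affine function $k\mapsto Q_{k,A}(\psi)$ of a unit vector is at least $ck_0/2$ at $k_0/2$. If its value $e$ at $K(\gamma)$ is less than $ck_0/4$, it is negative beyond $K(\gamma)+Ce$. Since always $K_N\le2$, we get $K_N-K\le Ce_N$.

The bound on $e_N$ is the IMS localization formula \cite{CFKS}. Let $\chi$ be the unit vector proportional to $\sin\frac{\pi n}{N+1}$ on $[1,N]$ and zero elsewhere. Then
\[
\sum_mQ\big(\chi(\cdot-m)\psi\big)=Q(\psi)+2\Big(1-\cos\frac\pi{N+1}\Big)\sum_n\psi_n\psi_{n+1},
\]
while $\sum_m\|\chi(\cdot-m)\psi\|^2=\|\psi\|^2$. Finally,
\begin{equation}\label{e:zero}
\inf\{Q_{K(\gamma),A}(\psi):\ A\text{ is $\gamma$-admissible},\ \|\psi\|=1\}=0,
\end{equation}
since otherwise all these forms would stay nonnegative for a larger $k$. Hence $e_N\le\pi^2N^{-2}$.
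\end{proof}

\section{\bf Invariant circles and the threshold function}

Let $g$ be an invariant circle with rotation number $\alpha$. By \eqref{e:g}, the increasing maps $g$ and $g^{-1}$ are $(2+k)$-Lipschitz. Let $h$ be the Poincar\'e semiconjugacy, normalized by $h(0)=0$. It is continuous and nondecreasing, with $h(x+1)=h(x)+1$ and $h\circ g=h+\alpha$. Put
\[
\gamma(g)=h(\tfrac12),\qquad A(x)=\{n:\ g^n(x)\in(0,\tfrac12)\bmod1\}.
\]
With $\gamma=\gamma(g)$ and arcs taken in $S^1$,
\begin{equation}\label{e:A}
\{n:h(x)+n\alpha\in(0,\gamma)\}\subset A(x)\subset\{n:h(x)+n\alpha\in[0,\gamma]\}.
\end{equation}

Differentiating \eqref{e:g} shows that, for almost every $x$, the sequence $\xi_n=Dg^n(x)$ is a positive solution of \eqref{e:J} for $A(x)$. Since $\int_0^1Dg^n=1$, we also have $\xi_n=O(1+n^2)$ for almost every $x$. We call such points $x$ \emph{regular}. By Lemma \ref{l:pos},
\begin{equation}\label{e:reg}
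\inf_{\|\psi\|=1}Q_{k,A(x)}(\psi)=0\quad\text{for regular }x .
\end{equation}

\begin{prop}\label{p:nec}
Let $k>0$ and $\gamma=\gamma(g)$. Then $\gamma<\frac12$, and either $k=K(\gamma-)$ or $k=K(\gamma)<K(\gamma-)$. In the second case $h(x)\in\Z\alpha+\Z$ for almost every $x$, and $g$ is a Denjoy circle without a cancellation orbit.
\end{prop}

\begin{proof}
Let $x$ be regular. By \eqref{e:A}, every finite $A$ with $\ell(A)<\gamma$ has a translate in $A(x)$. So $k\le K(\gamma-)$, and Lemma \ref{l:K} gives $\gamma<\frac12$. As $A(x)$ is $\gamma$-admissible, \eqref{e:reg} and Lemma \ref{l:K}(2) give $k\ge K(\gamma)$.

Suppose $k<K(\gamma-)$. Then $h(x)+A(x)\alpha$ contains both $0$ and $\gamma$ modulo $1$. Otherwise we would have $Q_{k',A(x)}\ge0$ for $k<k'<K(\gamma-)$, and Lemma \ref{l:K}(2) would contradict \eqref{e:reg}. Thus $h(x)\in\Z\alpha+\Z$, $\gamma\equiv m\alpha$ for some $m$, and $A(x)$ is a translate of $\{n:n\alpha\in[0,\gamma]\}$. Every finite $\gamma$-admissible set has a translate in the latter set, so $k=K(\gamma)$. Also $h$ is not injective, so $g$ is a Denjoy circle.

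A cancellation orbit would force $g^m(0)\equiv\frac12$. This is false if $\gamma=0$, since then $m=0$. If $\gamma>0$, replace $x$ by an iterate so that $x\in(0,\frac12)$, $h(x)=0$ and $m\in A(x)$. Modulo $1$, the map $g^m$ sends $[0,x]$ increasingly into the interval $h^{-1}(\gamma)\subset(0,1)$. Hence $g^m(0)<g^m(x)<\frac12$ there.
\end{proof}

\begin{prop}\label{p:ex}
For $0\le\gamma<\frac12$ and $k=K(\gamma)$, there is an invariant circle $g$ with rotation number $\alpha$ and $\gamma(g)=\gamma$.
\end{prop}

\begin{proof}
\textbf{Step 1: a measure solving \eqref{e:J}.} Put $A_\theta=\{n:\theta+n\alpha\in[0,\gamma]\}$, and let $H_\theta$ be the operator with quadratic form $Q_{k,A_\theta}$. Then $0\le H_\theta\le4+k$. Given $\eta>0$, \eqref{e:zero} provides $\theta$ such that $(H_\theta+\eta)^{-1}$ has norm at least $1/(2\eta)$.

Expand this inverse in powers of the tridiagonal matrix $4+k-H_\theta$, whose entries are nonnegative. We see that the inverse is symmetric, with nonnegative summable columns. By Schur's test some column $\psi$ has $\|\psi\|_1\ge1/(3\eta)$. Therefore
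\[
\|H_\theta\psi\|_1\le1+\eta\|\psi\|_1\le4\eta\|\psi\|_1 .
\]
Split the probability measure $\|\psi\|_1^{-1}\sum\psi_n\delta_{\theta+n\alpha}$ into its parts with $n\in A_\theta$ and $n\notin A_\theta$. Along a sequence $\eta\to0$ these converge to measures $\nu^-$ and $\nu^+$, carried by the closed arcs $[0,\gamma]$ and $[\gamma,1]$. The probability measure $\nu=\nu^-+\nu^+$ satisfies
\begin{equation}\label{e:nu}
\nu(\cdot+\alpha)+\nu(\cdot-\alpha)=2\nu+k(\nu^+-\nu^-).
\end{equation}
Taking total masses gives $\nu^\pm(S^1)=\frac12$. Since $\nu(\cdot\pm\alpha)\le(2+k)\nu$, the measure $\nu$ has full support and its set of atoms is invariant under the rotation.

Let $\theta\in\{0,\gamma\}$ and $\xi_n=\nu\{\theta+n\alpha\}$. Evaluate \eqref{e:nu} at $\{\theta+n\alpha\}$, multiply by $\xi_n$ and sum:
\[
Q_{k,A_\theta}(\xi)+2k\sum_{n\in A_\theta}\xi_n\,\nu^+\{\theta+n\alpha\}=0 .
\]
Both terms are nonnegative, so $\nu^+\{\theta\}=0$. Hence $\nu^-$ is the restriction of $\nu$ to $[0,\gamma]$.

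\textbf{Step 2: the circle.} Put $u(\theta)=\nu([0,\theta))$ on $[0,1)$, and extend it by $u(\theta+1)=u(\theta)+1$. The sets $I_\theta=[u(\theta),u(\theta+)]$ partition $\R$, and those with $\theta\in[0,\gamma]$ make up $[0,\frac12]$. Let $g$ map each $I_\theta$ affinely and increasingly onto $I_{\theta+\alpha}$. This is an increasing bijection of $\R$ that commutes with $x\mapsto x+1$ and has rotation number $\alpha$.

The function $G=g+g^{-1}-2\Id-k\varphi$ is affine on each $I_\theta$. Equation \eqref{e:nu}, applied to $\{\theta\}$ and to $[\theta,\theta')$, gives
\[
G(u(\theta+))=G(u(\theta))=G(u(\theta')).
\]
So $G$ is constant. Both $\varphi$ and $g+g^{-1}-2\Id$ have mean zero, the latter for any lift of a circle homeomorphism. Thus $G=0$.
\end{proof}

\section{\bf Opening of the gaps}

For $0<\gamma<\frac12$, let $V$ be the function on $S^1$ equal to $-1$ on $[0,\gamma)$ and to $+1$ on $[\gamma,1)$.

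In this section $\gamma\equiv m\alpha$ belongs to $\Gamma_\alpha$, and $k=K(\gamma-)$. Replacing $(\alpha,g)$ by $(-\alpha,g^{-1})$ changes neither $K$ nor $\gamma(g)$, so we assume $m>0$. The forms with potentials $V(\theta+n\alpha)$ and $V((\theta+n\alpha)-)$ are nonnegative, because a finite subset of a half-open arc lies in a shorter closed arc.

\begin{lem}\label{l:den}
There is $C>1$ such that, for every $\theta$, equation \eqref{e:J} with $\omega_n=V(\theta+n\alpha)$ has a positive solution $\xi^\theta$ with $C^{-1}\le\xi^\theta_{\pm q_i}\le C$ for all $i$.
\end{lem}

\begin{proof}
Define $w_0=0$ and
\[
w_{L+1}(\theta+\alpha)=\big(2+kV(\theta)-w_L(\theta)\big)^{-1}.
\]
Then $w_L(\theta)=\zeta_{-1}/\zeta_0$, where $\zeta$ is the solution with $\zeta_{-L-1}=0$ and $\zeta_{-L}=1$. By Lemma \ref{l:pos}(3), $(2+k)^{-1}\le w_L\le2+k$ for $L\ge1$. By induction $w_L$ increases with $L$. Let $w$ be its limit.

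\textbf{Step 1: $w$ has bounded variation.} The step function $w_L$ can jump only at the points $j\alpha$ with $1\le j\le L+m$. We show that the jump is negative when $m<j\le L$.

After shifting indices by $j$, the potentials to the right and to the left of $j\alpha$ are $\omega^+_n=V(n\alpha)$ and $\omega^-_n=V(n\alpha-)$. They differ only at $0$ and $m$, and
\[
\omega_0^+=\omega_m^-=-1,\qquad\omega_0^-=\omega_m^+=+1,\qquad\omega^-_n=\omega^+_{m-n}.
\]
Let $\zeta^\pm$ be the corresponding solutions with $\zeta^\pm_a=0$ and $\zeta^\pm_{a+1}=1$, where $a=j-L-1<0$. They agree for $n\le0$.

The reflected sequence $\chi_n=\zeta^-_{m-n}$ solves the equation for $\omega^+$ and is positive on $[a,m]$. The ratio $\zeta^+/\chi$ vanishes at $a$, so it is strictly increasing on $[a,m]$. Comparing $n=0$ with $n=m$ gives $\zeta_m^+\zeta_m^->\zeta_0^+\zeta_0^-$. By \eqref{e:W}, the jump of $w_L$ is
\[
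\frac{\zeta^+_{j-1}}{\zeta^+_j}-\frac{\zeta^-_{j-1}}{\zeta^-_j}
=\frac{2k(\zeta_0^+\zeta_0^--\zeta_m^+\zeta_m^-)}{\zeta_j^+\zeta_j^-}<0 .
\]
So at most $2m$ jumps are positive. As all the jumps sum to zero, $\operatorname{Var}w_L\le4m(2+k)$. The same bound holds for $w$.

\textbf{Step 2: $\log w$ has mean zero.} Define the positive solution $\xi=\xi^\theta$ by $\xi_0=1$ and $\xi_{n-1}/\xi_n=w(\theta+n\alpha)$. Suppose $\int\log w\ne0$. By Denjoy--Koksma there is $q$ such that the ratios $\xi_{n+q}/\xi_n$, for all $n$ and $\theta$, are all at least $2$ or all at most $\frac12$. For $\psi=\xi f$,
\[
\psi_{n+q}-\frac{\xi_{n+q}}{\xi_n}\psi_n=\xi_{n+q}(f_{n+q}-f_n).
\]
The left side has $\ell^2$ norm at least $\frac12\|\psi\|$. By \eqref{e:gs}, the right side has norm at most $C_qQ(\psi)^{1/2}$. So $Q\ge c\|\cdot\|^2$ uniformly in $\theta$, with $c>0$. This gives $K(\gamma-)\ge k+c$, a contradiction.

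The lemma now follows from Denjoy--Koksma applied to $\log w$.
\end{proof}

\begin{prop}\label{p:gap}
For $\gamma\in\Gamma_\alpha$ we have $K(\gamma)<K(\gamma-)$. If $k=K(\gamma-)$, every circle $g$ with $\gamma(g)=\gamma$ is minimal and has a cancellation orbit.
\end{prop}

\begin{proof}
Let $A^\circ=\{n:n\alpha\in(0,\gamma)\}$. The solution $\xi=\xi^0$ corresponds to $A^\circ\cup\{0\}$. By Lemma \ref{l:den}, the series $\sum(\xi_n\xi_{n+1})^{-1}$ diverges in both directions. Take $f=1$ on $[0,m]$, and let $f$ decrease to $0$ on each side with increments proportional to $(\xi_n\xi_{n+1})^{-1}$. By \eqref{e:gs}, $Q_{k,A^\circ\cup\{0\}}(\xi f)$ can be made arbitrarily small. Adding $m$ to the set lowers this value by $2k\xi_m^2$. Since $A^\circ\cup\{0,m\}$ is $\gamma$-admissible, $K(\gamma)<k$.

Suppose now that $g$ has a wandering interval $J\subset h^{-1}(\theta)$. Shrink $J$ so that its iterates avoid $0$ and $\frac12$ modulo $1$. Then $\psi_n=|g^n(J)|$ is a positive summable solution for $A=A(x)$, $x\in J$. If $\theta\in\Z\alpha+\Z$, we may assume $\theta=0$. By \eqref{e:A}, there are three cases.
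\begin{itemize}
\item $A=A^\circ\cup\{0,m\}$. Then $Q_{k,A}\ge0$, which we have just disproved.
\item $A=A^\circ$. Then $Q_{k,A^\circ\cup\{0\}}(\psi)=-2k\psi_0^2<0$, although this form is nonnegative.
\item $\omega^A_n=V(\theta+n\alpha)$, possibly after the reflection $n\mapsto m-n$. The Wronskian of $\psi$ and $\xi^\theta$ is constant and tends to $0$ along $n=q_i$. So $\psi$ is a multiple of $\xi^\theta$, which is not summable.
\end{itemize}
Hence $h$ is a homeomorphism, and $h(g^m(0))\equiv h(\frac12)$ gives $g^m(0)\equiv\frac12$.
\end{proof}

\section{\bf Singularity of the invariant measure}

Breaks are known to produce singular invariant measures for piecewise smooth circle maps \cite{H1,DK}. Here $g$ is in general only known to be Lipschitz, so we work with \eqref{e:J} instead. The use of repeated blocks is due to Gordon \cite{G}; for step potentials see \cite{Ka}.

\begin{prop}\label{p:sing}
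Let $0<\gamma<\frac12$ and $k>0$. No measurable function $\xi:S^1\to(0,\infty)$ satisfies
\[
\xi(\theta+\alpha)+\xi(\theta-\alpha)=(2+kV(\theta))\xi(\theta)\quad\text{almost everywhere.}
\]
\end{prop}

\begin{proof}
Suppose $\xi$ exists, and fix a small $\varepsilon>0$. By Hurwitz's theorem there are arbitrarily large $q=q_n$ such that $D=\|q\alpha\|^{-1}$ exceeds $\sqrt5\,q$. Then $q<0.45D$ and $0.55D<D-q<q_{n+1}\le D$. For a phase $\theta$, write
\[
\xi_j=\xi(\theta+j\alpha),\qquad d_j=\log(\xi_{j+q}/\xi_j).
\]

Call $j$ a \emph{switch} if $V(\theta+(j+q)\alpha)\neq V(\theta+j\alpha)$. This happens when $\theta+j\alpha$ lies in one of two disjoint arcs of length $1/D$. Successive visits to either arc are $q_{n+1}$ or $q_{n+1}+q$ steps apart, hence between $0.55D$ and $2D$.

A \emph{run} is an interval $[s,s']$ between consecutive switches. By \eqref{e:W}, $d$ is monotone on each run. The potential is $q$-periodic on $(s,s'+q)$, so the Cayley--Hamilton theorem gives a number $t$ with
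\begin{equation}\label{e:t}
e^{d_j}+e^{-d_{j-q}}=t\qquad(s+q\le j\le s').
\end{equation}
Call a run \emph{long} if its length is at least $0.49D$.

\textbf{Step 1: choice of $\theta$.} Put $l=\max(1,\lfloor D/(200q)\rfloor)$. Then $(l-1)q\le D/200$ and $D/q\le400l$. Call $j$ \emph{good} if
\[
|d_j+d_{j+q}+\dots+d_{j+(l-1)q}|=|\log(\xi_{j+lq}/\xi_j)|\le\varepsilon .
\]
As $q\to\infty$ we have $\|lq\alpha\|\to0$. Translation is continuous in measure, so the measure of the phases for which a given $j$ is not good tends to $0$.

The phases for which $0$ lies in no long run have measure at most $(2/D)(0.49D)=0.98$. By Markov's inequality, for large $q$ we can therefore choose $\theta$ such that $0$ lies in a long run and every subinterval of $[-6D,6D]$ of length $D/200$ contains a good integer. We consider only runs inside $[-6D,6D]$.

\textbf{Step 2: $d$ is small on long runs.} On a run of length at least $0.03D$, use one good integer near each end. Monotonicity gives
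\begin{equation}\label{e:mid}
|d_j|\le\varepsilon/l\qquad(s+0.01D\le j\le s'-0.01D).
\end{equation}
If the run is long, this middle part has length greater than $lq+1$. There \eqref{e:t} reads $t-2=d_j-d_{j-q}+O(\varepsilon^2/l^2)$. Summing over $l$ steps of size $q$ gives $t-2=O(\varepsilon/l^2)$.

Every point of the run is reached from the middle part in at most $800l$ steps of size $q$. By \eqref{e:t}, each step changes a small value $d$ by $O(|t-2|+d^2)$. By induction, for small $\varepsilon$, we get $d_j=O(\varepsilon/l)$ on the whole run, with an absolute constant.

\textbf{Step 3: a switch.} Let $[s,s']$ be a long run containing $0$, followed by the runs $[s',s'']$ and $[s'',s''']$. Subtracting the equations at $s'+q$ and $s'$ gives
\[
\big(e^{d_{s'+1}-d_{s'}}-1\big)\frac{\xi_{s'+1}}{\xi_{s'}}
+\big(e^{d_{s'-1}-d_{s'}}-1\big)\frac{\xi_{s'-1}}{\xi_{s'}}=\pm2k .
\]
Since $d_{s'-1}$ and $d_{s'}$ are $O(\varepsilon)$, we get $|d_{s'+1}|\ge c$, where $c>0$ depends only on $k$. By monotonicity, $|d|\ge c$ on $(s',s'']$.

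Now \eqref{e:mid} forces $s''-s'<0.03D$. Two of the switches $s',s'',s'''$ belong to the same arc, so $s'''-s'>0.55D$. Hence $[s'',s''']$ is long and $d_{s''}=O(\varepsilon)$. This is a contradiction for small $\varepsilon$.
\end{proof}

\section{\bf Hausdorff dimension}

\begin{prop}\label{p:dim}
If $\alpha$ is of bounded type and $\gamma_0<\frac12$, then $K([0,\gamma_0])$ has Hausdorff dimension zero.
\end{prop}

\begin{proof}
There are $c_0,C_0>0$ such that $\|j\alpha\|\ge c_0/|j|$ for $j\ne0$, and every orbit of the rotation enters each arc of length $\delta$ within $C_0/\delta$ steps. Put $\varepsilon=c_0/10$. Constants below are uniform in $\gamma\le\gamma_0$.

We may omit countably many $\gamma$, so let $\gamma\notin\Z\alpha+\Z$ and $k=K(\gamma)\in[k_0,\frac43]$. Call an integer $i\ge0$ \emph{separated} if
\[
\|\gamma-j\alpha\|\ge\varepsilon2^{-i}\quad\text{for all }|j|\le2^{i+1}.
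\]
Take the circle of Proposition \ref{p:ex}, a regular point $x$, and $\xi_n=Dg^n(x)$. Define
\[
c(M)=\sup_J\ \frac{\min_{j\in J}\xi_j\xi_{j+1}}{\sum_{j\in J}\xi_j^2},
\]
where $J$ ranges over blocks of $M$ consecutive integers. The function $c$ is nonincreasing and at most $4$.

\textbf{Step 1: $e_{2M}(\gamma)\le2c(M)$.} In each block $[iM,(i+1)M)$ choose $p_i$ minimizing $\xi_p\xi_{p+1}$, and let $m_i$ be the sum of $\xi^2$ over the block. Put $\psi^i=\xi1_{(p_i,p_{i+1}]}$. By \eqref{e:gs},
\[
\sum_{-R\le i<R}Q_{k,A(x)}(\psi^i)\le2c(M)\sum_{|i|\le R}m_i,\qquad
\sum_{-R\le i<R}\|\psi^i\|^2\ge\sum_{|i|<R}m_i .
\]
By polynomial growth, the ratio of the two sums of the $m_i$ has lower limit $1$. This proves the claim.

\textbf{Step 2: the gain at a separated scale.} The potentials $\omega_n^+=V(n\alpha)$ and $\omega_n^-=V(n\alpha-)$ now differ only at $n=0$, where $\omega_0^\pm=\mp1$. Both give nonnegative forms. Let $\zeta$ solve their common equation at all $n\ne0$, with $\zeta_0=0$ and $\zeta_{\pm1}=1$. It is positive off $0$.

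For $N\ge2$ put $\psi_0=1$ and
\[
\psi_{\pm n}=\zeta_{\pm n}\sum_{j=n}^{N-1}\frac1{\zeta_{\pm j}\zeta_{\pm(j+1)}}\qquad(n\ge1).
\]
Then $\psi\ge0$ solves the equation for $0<|n|<N$ and vanishes for $|n|\ge N$. Evaluating the form of $\omega^+$ at $\psi$ gives
\begin{equation}\label{e:wall}
\psi_1+\psi_{-1}\le2-k .
\end{equation}
Let $\eta_i$ be the sum of $(\zeta_{\pm j}\zeta_{\pm(j+1)})^{-1}$ over $2^i\le j<2^{i+1}$ and both signs. Letting $N\to\infty$ in \eqref{e:wall} gives $\sum_i\eta_i\le2$.

Let $i$ be separated and $M=2^i$. There is an integer $b\ge1$, depending only on $\alpha$, such that every block of length $2^bM$ contains an interval $[p-2M,p+2M]$ with $h(x)+p\alpha\in(-\varepsilon/M,0)\bmod 1$. Shift $p$ to $0$. By separation, $\xi$ solves the equation for $\omega^-$ when $|n|\le2M$. With $N=2M+1$, we can thus write
\[
\xi_{\pm n}/\xi_0=\psi_{\pm n}+s_\pm\zeta_{\pm n}\qquad(0\le n\le N).
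\]
The equation at $0$ reads $\psi_1+\psi_{-1}+s_++s_-=2+k$. By \eqref{e:wall}, $s_++s_-\ge2k$. Say $s_+\ge k$; the other case is symmetric. Then $\xi_n\ge k\xi_0\zeta_n$ for $0\le n\le N$, so
\[
\xi_0\xi_1\le4\xi_0^2\le4k^{-2}\eta_i\,\xi_j\xi_{j+1}\qquad(M\le j<2M).
\]
Choosing $j$ to minimize the right side, we obtain
\begin{equation}\label{e:gain}
c(2^{i+b})\le4k_0^{-2}\eta_i\,c(2^i).
\end{equation}

\textbf{Step 3: the covering.} Fix a small $\beta>0$ and let $n$ be large.

Suppose at least $\beta n$ of the integers $0,\dots,n-1$ are separated. Then $S\ge\beta n/b$ of them are congruent modulo $b$. By \eqref{e:gain} and the inequality of arithmetic and geometric means,
\[
c(2^{n+b})\le4\Big(\frac8{k_0^2S}\Big)^S\le e^{-c_\beta n\log n},\qquad c_\beta>0 .
\]
Apply Step 1 and Lemma \ref{l:K}(3) with $N=2^{n+b+1}$. The corresponding values $K(\gamma)$ lie in $2N$ intervals of length $Ce^{-c_\beta n\log n}$.

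Suppose instead that fewer than $\beta n$ are separated. Let $j_i$ minimize $\|\gamma-j\alpha\|$ over $|j|\le2^{i+1}$, so that $\|\gamma-j_i\alpha\|\le C2^{-i}$. Given $j_i$, there are boundedly many possibilities for $j_{i+1}$. If neither $i$ nor $i+1$ is separated, then $j_{i+1}=j_i$, because
\[
|j_{i+1}-j_i|\le6\cdot2^i,\qquad\|(j_{i+1}-j_i)\alpha\|<\tfrac32\varepsilon2^{-i}<\frac{c_0}{6\cdot2^i}.
\]
So $j_0,\dots,j_{n-1}$ changes value at most $2\beta n$ times. Hence $j_{n-1}$ has at most $Ce^{\tau(\beta)n}$ possible values, where $\tau(\beta)\to0$ as $\beta\to0$. Within distance $C2^{-n}$ of $j_{n-1}\alpha$, the function $K_{2^n}$ takes boundedly many values. By Lemma \ref{l:K}(3), these $K(\gamma)$ lie in $Ce^{\tau(\beta)n}$ intervals of length $C4^{-n}$.

Given $s>0$, choose $\beta$ with $\tau(\beta)<s\log4$. For both families, the sum of the $s$-th powers of the lengths tends to $0$.
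\end{proof}

\section{\bf Proof of Main Theorem}

(i) The set $\Ka$ is closed. Indeed, for bounded $k$ the maps $g^{\pm1}$ are uniformly Lipschitz, $|g(0)-\alpha|\le1$, and the rotation number is continuous. Also $0\in\Ka$. Propositions \ref{p:nec} and \ref{p:ex} now give
\[
\Ka=\{0\}\cup\{K(\gamma):0\le\gamma<\tfrac12\}\cup\{K(\gamma-):0<\gamma<\tfrac12\}.
\]
On $[0,\frac12)$ the function $K$ is right continuous and nonincreasing, with $K(0)=\frac43$ and $K(\frac12-)=0$. By Lemma \ref{l:K} and Proposition \ref{p:gap}, it jumps exactly on the dense set $\Gamma_\alpha$. So it is strictly decreasing, and the formula in (i) follows.

Strict monotonicity and one-sided approximation show that every point of $\Ka$ is a limit of other points $K(\gamma-)$ with $\gamma\in\Gamma_\alpha$. Thus $\Ka$ is perfect, and the right endpoints of gaps are dense in it. In particular it contains no interval.

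(ii) For $k=0$ there is no cancellation orbit. For $k>0$, Proposition \ref{p:nec} and strict monotonicity show that $k$ determines $\gamma=\gamma(g)$. If $\gamma\notin\Z\alpha+\Z$, there is no cancellation orbit. Otherwise $k$ is $\frac43$ or an endpoint of a gap. Proposition \ref{p:nec} applies to $\frac43$ and the left endpoints, and Proposition \ref{p:gap} to the right endpoints.

(iii) Let $\nu$ be the image of Lebesgue measure under $h$. Since $h$ sends $\mu_g$ to Lebesgue measure, it suffices to show that $\nu$ is singular. If $\gamma=0$, then $\nu$ is atomic by Proposition \ref{p:nec}.

If $\gamma>0$, then \eqref{e:g} gives $\nu(\cdot+\alpha)+\nu(\cdot-\alpha)=(2+kV)\nu$ away from $\{0,\gamma\}$. So the density $\xi$ of the absolutely continuous part of $\nu$ solves the equation of Proposition \ref{p:sing}. Its zero set is invariant under the rotation. By ergodicity and that proposition, $\xi=0$ almost everywhere.

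(iv) By Lemma \ref{l:K}(3), for $\gamma_0<\frac12$ the set $K([0,\gamma_0])$ is covered by $2N$ intervals of length $CN^{-2}$. So its dimension is at most $\frac12$, and it is zero for bounded type by Proposition \ref{p:dim}. Up to a countable set, $\Ka$ is a countable union of such sets. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{c:1}.} For $j\ge2$, let $E_j$ be the set of $k\in\Ka$ for which some circle $g$ with rotation number $\alpha$ has an open arc of length $1/j$ and zero $\mu_g$-measure. This set is closed, by the compactness used in (i) and because $\mu_g$ depends continuously on $g$. By (ii) it contains no right endpoint of a gap, so it is nowhere dense in $\Ka$. Remove from $\Ka$ all the $E_j$ and the countably many right endpoints. What remains is residual and has the required properties. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{c:2}.} By (i) and (iv), $\Ka$ is a perfect set of Lebesgue measure zero containing $0$. \qed

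\end{document}
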